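# Exact Frequency Multiplexing at the Nyquist Limit for Scalable Quantum Control

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency-division multiplexing (FDM) lets many superconducting qubits share a control line, and the tone spacing decides how many. A recent architecture projects a 1:48 reduction in control lines using 100 ns single-qubit gates, 200 ns controlled-Z gates and a 30 MHz spacing set by crosstalk [1]. Here, we prove that the same gate times allow a 10 MHz spacing with zero crosstalk error, for equally coupled two-level transitions in the rotating-wave approximation. For any number of qubits on a grid of spacing $\delta$, one pulse of duration $1/\delta$ gives every qubit an independently chosen gate, exactly up to a virtual $Z$ rotation. One pulse of duration $2/\delta$ gives every coupler an independently chosen conditional phase. Neither duration can be shortened by a fixed fraction for all qubit numbers, at any drive power. A closed-form periodic frequency arrangement raises the idealized ratio to 1:153 in the same frequency window, or to 1:105 when narrow bands are retained for filtering transmon leakage transitions. These results determine the spectral capacity of a shared line in this model.

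## Introduction

Wiring is a central obstacle to large superconducting processors, because every control line occupies space and conducts heat to the mixing-chamber (MXC) plate. Shared flux lines and row–column addressing reduce the line count by constraining how parallel operations are scheduled [2,3]. FDM instead gives each target its own frequency. Li et al. recently demonstrated 1:4 FDM for both single-qubit gates and microwave-pulse controlled-Z (MP-CZ) gates [1]. Combining FDM with time-division multiplexing (TDM), they projected a 1:48 line reduction under idealized assumptions.

The cost of one channel is the product $\rho=\delta T$ of tone spacing and gate duration. The 1:48 plan uses $\rho=3$ for single-qubit gates and $\rho=6$ for MP-CZ gates, based on simulations with one interfering tone.

Several approaches have been developed to tolerate closer tones. Shaped pulses have been optimized for two crowded transmons [4] and demonstrated for selective excitation through a shared line [5]. Mitarai et al. studied orthogonal FDM, with $\rho=1$ or $1/2$ and the same gate on every qubit [6]. They found residual crosstalk caused by the noncommutativity of the drive and identified its suppression as a problem for future work. Adding off-resonant tones reduces this error as the inverse square of the number of tones [7]. In the mathematically equivalent setting of a dispersively coupled cavity, Fong and Lau obtained exact phase gates at $\rho=2$ using instantaneous rotations [8]. To our knowledge, the smallest $\rho$ that supports arbitrary, independent and exact gates on any number of qubits has not been determined.

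Here we show that this value is the Nyquist value $\rho=1$. The key step is an interpolation lemma: when the free virtual-$Z$ phases make a quadratic cost stationary, ordinary Fourier interpolation of the target gates becomes exactly unitary. We also adapt the construction of Ref. [8] to finite-energy MP-CZ pulses and prove that $\rho=2$ is optimal for arbitrary conditional phases. Both gate classes therefore fit on a grid three times denser than that of Ref. [1]. The work is analytical, and we report no experiment or simulation.

## Scalable Scheme on the Nyquist Grid

We first describe the architecture that the gate theorems support. As in Ref. [1], each periodic unit has two external lines. One drives the qubits, and the other reaches the four coupler patterns through a 1:4 TDM switch. We keep the 1.02 GHz qubit window, the 210 MHz anharmonicity and the gate-time budgets of 100 ns and 200 ns.

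Let $p$ and $m$ be odd, let $g\ge1$ be an integer, and set $d=m-1+g$. For the lattice site $(i,j)$, write $u=i+j$ and $v=i-j$. We assign it the frequency

$$
f=f_c+(-1)^u\,\delta\left(da+r+\frac g2\right),\qquad
a=\frac{(p-1)u}{2}\bmod p,\qquad r=\frac{(m-1)v}{2}\bmod m. \tag{1}
$$

The qubits occupy $2p$ bands of $m$ tones, separated by gaps $g\delta$. Each coupler is driven on the high-frequency MP-CZ branch, at the qubit detuning $\Delta$ plus the anharmonicity.

Supplementary Section I shows that the lattice splits into units of $2pm$ qubits and $4pm$ couplers in which no simultaneously driven tone is repeated. The line-reduction factor is therefore $R=3pm$.

**Table I.** Frequency plans and projected passive cable load for 381,000 qubits.

| Plan | $(p,m,g)$ | $\delta$ (MHz) | Qubits per line | Span (MHz) | $\Delta$ (MHz) | $R$ | MXC load (μW) |
|---|---|---|---|---|---|---|---|
| Ref. [1] | – | 30 | 32 | 1020 | – | 48 | 8.33 |
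| Full window | (3,17,1) | 10 | 102 | 1010 | 260–760 | **153** | 2.62 |
| Reduced window | (5,9,1) | 10 | 90 | 890 | 230–670 | **135** | 2.96 |
| Banded | (5,7,3) | 10 | 70 | 870 | 240–660 | **105** | 3.81 |
| Low energy | (3,11,1) | 15.6 | 66 | 1014 | 265–764 | **99** | 4.04 |

The reduced-window and banded plans keep all detunings inside the high-fidelity interval of 230–680 MHz reported in Ref. [1]. The other two also use detunings of 680–720 MHz, which that work excludes for its device parameters.

The banded plan is intended for transmons. Each band has its own pulse and one band-pass filter, shared by seven targets. Tones behind different filters remain at least 30 MHz apart. Every tone of a band lies at least 150 MHz from the unwanted qubit-leakage and swap transitions of its targets. This plan assumes ideal routing, so that each target receives the undistorted pulse of its own band only. The other plans apply when the addressed transitions are isolated across the whole window.

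## Theoretical Analysis of Exact FDM Gates

### Shared-Line Model

We measure time in units of $1/\delta$ and label the frequency $f_0+x\delta$ by $x$. The targets occupy a set $S$ of $N$ integers. All of them receive the same complex envelope $q(t)$, $0\le t\le\rho$, so every interfering tone acts at full amplitude. In the interaction picture and the rotating-wave approximation, as in the analyses of Refs. [6,7],

$$
\dot U=\begin{pmatrix}0&-\bar q\,e^{-2\pi ixt}\\ q\,e^{2\pi ixt}&0\end{pmatrix}U,
\qquad
U\big|_{t=\rho}=\begin{pmatrix}\bar A(x)&-\bar B(x)\\ B(x)&A(x)\end{pmatrix}, \tag{2}
$$

with $U|_{t=0}=I$. We write $U(x)$ for the final propagator. We call $\psi=(A,B)$ the response and $E=\int|q|^2dt$ the pulse energy.

For a qubit, the two levels are $|0\rangle$ and $|1\rangle$. For an MP-CZ gate, they are $|101\rangle$ and $|200\rangle$, and $q$ is proportional to the envelope of the modulated coupling (Supplementary Section II.A of Ref. [1]). In that case, $U=\mathrm{diag}(e^{i\varphi},e^{-i\varphi})$ is a controlled-phase gate of angle $\varphi$ that leaves $|200\rangle$ empty.

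### FDM Single-qubit Gates

**Theorem 1.** *For every finite $S\subset\mathbb Z$ and all gates $V_k\in SU(2)$, there is a bounded pulse of duration $\rho=1$ such that*

$$
U(k)=\mathrm{diag}(e^{-i\gamma_k},e^{i\gamma_k})\,V_k\qquad(k\in S)
$$

*for some real phases $\gamma_k$. At every unused grid frequency, $U$ is diagonal.*

The phases $\gamma_k$ are known once the pulse is fixed. They are virtual $Z$ rotations [9], which commute with CZ gates and readout and are absorbed into the next layer of targets.

Let $\chi_k\in\mathbb C^2$ be the pair $(A,B)$ of $V_k$. The theorem asks for $\psi(k)=e^{i\gamma_k}\chi_k$. Fourier interpolation meets these conditions for any phases. However, a physical response must also have unit norm *between* the grid points. The next lemma shows that the phases can always be chosen to enforce this.

**Lemma 1.** *Let $z_k=e^{2\pi ik/M}$ be the $M$th roots of unity, and let $\chi_k$ be unit vectors. Define*

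$$
P(z)=\sum_{n=0}^{M-1}c_nz^n,\qquad
c_n=\frac1M\sum_k e^{i\gamma_k}\chi_kz_k^{-n},\qquad
D(\gamma)=\sum_{n=0}^{M-1}n\|c_n\|^2, \tag{3}
$$

*so that $P(z_k)=e^{i\gamma_k}\chi_k$. At every stationary point of $D$, and in particular at its minimum, $\|P(z)\|=1$ on the whole unit circle.*

*Proof.* Write $z=e^{i\theta}$. We have $\partial c_n/\partial\gamma_k=iP(z_k)z_k^{-n}/M$ and $\sum_n nc_nz^n=-i\,\partial_\theta P$. Hence

$$
\frac{\partial D}{\partial\gamma_k}
=\frac2M\,\mathrm{Re}\Big[\,i\Big(\sum_n nc_nz_k^n\Big)^{\!\dagger}P(z_k)\Big]
=-\frac1M\,\partial_\theta\|P\|^2\Big|_{z=z_k}. \tag{4}
$$

At a stationary point, $\|P\|^2-1$ therefore has a double zero at each of the $M$ nodes. It is a trigonometric polynomial of degree at most $M-1$, so it has at most $2M-2$ zeros unless it vanishes identically. ∎

Any local minimum of $D$ thus solves the interpolation problem exactly. Choosing phases on a Fourier grid by a smoothness cost is familiar from polynomial matrix decomposition [10]. The new ingredient is Eq. (4), which turns stationarity into unitarity.

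The Shinnar–Le Roux recursion [11], or equivalently generalized quantum signal processing [12], converts $P$ into a train of instantaneous rotations. Supplementary Section II obtains a pulse of finite amplitude instead and completes the proof of Theorem 1.

### FDM MP-CZ Gates

For an MP-CZ gate, the phase of $A$ is the conditional phase and cannot be left free. Fixing it doubles the required duration.

**Theorem 2.** *For every finite $S\subset\mathbb Z$ and all angles $\varphi_k$, there is a finite-energy pulse of duration $\rho=2$ with $U(k)=\mathrm{diag}(e^{i\varphi_k},e^{-i\varphi_k})$ for all $k\in S$.*

Taking $\varphi_k\in\{0,\pi\}$ applies CZ gates to any subset of a coupler pattern and the identity to the rest. Supplementary Section II.C gives the construction. It uses the squared-kernel interpolation idea of Ref. [8], with an added term that removes the need for instantaneous rotations.

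At $\delta=10$ MHz, Theorems 1 and 2 give durations of exactly 100 ns and 200 ns.

### Limit on the Tone Spacing

**Theorem 3.** *Let $S=\{-n,\dots,n\}$ and $\Lambda(\sigma)=\sigma-2/(\pi^2\sigma n)$. The following bounds hold for every integrable pulse.*

*(a) Let $\rho<1$, and consider the layer that flips qubit $0$ and idles the others. Let $\varepsilon^2$ be the largest probability that a qubit prepared in $|0\rangle$ ends in the wrong state. Then $\varepsilon\ge\Lambda\big((1-\rho)/2\big)$.*

*(b) Let $\rho<2$, and consider the conditional phases $\varphi_0=\pi$ and $\varphi_k=-\pi\rho k$ for $k\ne0$. Let $\varepsilon$ be the largest operator-norm error of the $U(k)$. Then $\varepsilon\ge2\Lambda\big((2-\rho)/4\big)$.*

The proof is in Supplementary Section III. Both bounds tend to positive constants as $n$ grows, so the thresholds $\rho=1$ and $\rho=2$ are sharp. They concern independently chosen gates. Identical gates can be broadcast faster, consistent with Ref. [6].

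The bounds are also useful at finite size. With 101 qubits and $\rho=0.8$, part (a) gives an error probability of at least $3.5\times10^{-3}$. In a 1.02 GHz window with 100 ns gates, 117 equally spaced qubits would have $n=58$ and $\rho\le51/58$, for which $\Lambda>0$. The exact uniform-grid capacity of that window therefore lies between 103 and 116 qubits.

### Pulse Energy

The pulse of Theorem 2 has energy $O(N\log N)$. The pulse of Theorem 1 has finite energy, but we have not bounded its growth with $N$. For the $XY(\pi/2)$ gates used in Ref. [1], a wider spacing gives an explicit linear bound.

**Proposition 4.** *Let $\rho=1+\nu$ with $1/2<\nu\le1$. If every $V_k$ has transition probability at most $1/2$, the gates of Theorem 1 can be realized exactly in time $\rho$ with*

$$
E\le N\nu\ln\frac{2\nu}{2\nu-1}.
$$

The low-energy plan has $\rho=1.56$, giving $E\le1.26N$. A single Hann $\pi/2$ pulse of the same duration has energy $3\pi^2/(32\rho)\approx0.59$. The qubit line of the 1:99 plan thus needs less than 2.2 times the energy of separate Hann pulses. Supplementary Section IV proves both energy estimates.

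## Discussion

Our results show that crosstalk between addressed transitions can be removed completely down to the Nyquist spacing. The cancellation includes every tone and holds to all orders in the drive. It resolves the residual-crosstalk problem of Ref. [6] within the rotating-wave model, and it extends that setting from identical to arbitrary gates.

At system scale, the full-window plan raises the idealized ratio of Ref. [1] from 48 to 153, and the banded plan raises it to 105. Every new plan in Table I has a passive cable load below 5 μW, the lower end of the cooling range quoted there.

The theorems are exact statements about Eq. (2), whereas the ratios are projections. The model omits decoherence, higher transmon and coupler levels, nonlinear flux response, unequal couplings and frequency disorder. Ref. [1] included higher levels and flux nonlinearity in its simulations with one interfering tone, and we have no corresponding check. Ideal routing is also a stronger assumption for our pulses than for Hann pulses, because we have not bounded their spectral tails. Finally, each distinct layer requires its own waveform. A device would need these waveforms to be refined against measured filters and a multilevel model, with Theorem 3 as the benchmark for the attainable spacing.

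## Methods

### Conventions and results used

If $G(x)=\int\hat G(t)e^{2\pi ixt}dt$, we call $\hat G$ the kernel of $G$ and its support the spectrum. We write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Poisson summation gives

$$
\sum_{k\in\mathbb Z}\operatorname{sinc}^2\big(\nu(x-k)\big)=1/\nu\qquad(0<\nu\le1). \tag{5}
$$

We use four classical results.

**Paley–Wiener theorem** [13]. An entire function that is square integrable on $\mathbb R$ and bounded by $C\max(1,e^{-2\pi\rho\,\mathrm{Im}\,x})$ has a kernel in $L^2[0,\rho]$.

**Outer functions** [14]. Suppose that $0\le w\le1$ and $\ln w\in L^1\cap L^2$. Let $\kappa$ be the kernel of $\ln w$ restricted to $t>0$, and let $h$ be the function with kernel $\kappa$. The outer function $O_w=e^h$ satisfies $|O_w|^2=w$ on $\mathbb R$. Since $\mathrm{Re}\,h\le0$, we have $|O_w-1|\le|h|$, so $O_w-1\in L^2$. Its kernel $\kappa+\kappa*\kappa/2+\cdots$ tends to $\int\ln w\,dx$ as $t\to0^+$.

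**Fejér–Riesz–Akhiezer factorization** [13, Sec. 7.5]. A bounded function $w\ge0$ with spectrum in $[-\rho,\rho]$ equals $|G|^2$ for some $G$ with spectrum in $[0,\rho]$. If $w\not\equiv0$, then $G$ can be taken to be outer.

**Canonical factorization and Carleson's formula** [14,15]. Let $A\not\equiv0$ be entire and bounded in the upper half-plane. Then $A=c\,e^{2\pi i\tau x}\,\Pi\,O$, where $|c|=1$, $\tau\ge0$, $O$ is outer, and $\Pi$ is the Blaschke product over the zeros $\zeta_j$ in that half-plane. Moreover,

$$
\iint_{\mathrm{Im}\,x>0}|A'|^2\ \ge\ \frac12\int_{\mathbb R}|A|^2\Big(2\pi\tau+\sum_j\frac{2\,\mathrm{Im}\,\zeta_j}{|x-\zeta_j|^2}\Big)dx. \tag{6}
$$

### Control-line and thermal-load projection

We used the inputs of Ref. [1], namely 381,000 qubits and 350 pW per line. The line count $2\lceil381{,}000/(2pm)\rceil$ is 7,472, 8,468, 10,886 and 11,546 for the four new plans, compared with 23,814 in Ref. [1]. Only passive conduction is counted. Drive dissipation, switches, filters and bias sources are excluded.

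---

# Supplementary Material

## I. Periodic Frequency Arrangement

### I.A Distinct Coupler Tones

A step to a neighboring site changes each of $u$ and $v$ by $\pm1$. By Eq. (1), neighbors with digits $(a,r)$ and $(a',r')$ have detuning

$$
\Delta=\delta\,[\,d(a+a')+(r+r')+g\,]. \tag{S1}
$$

Fix the direction of the step and put $h=(p-1)/2$. Then $a'\equiv a\pm h\pmod p$ with a fixed sign, so $|a-a'|\ge h$. Since both digits lie in $[0,2h]$, this gives $h\le a+a'\le3h$.

The residues $a+a'\equiv2a\pm h$ are distinct for distinct $a$, because $p$ is odd. Hence $a+a'$ takes each of the $p$ values $h,\dots,3h$ exactly once. In the same way, $r+r'$ takes each of the $m$ values $(m-1)/2,\dots,3(m-1)/2$ exactly once.

Since $d\ge m$, the $pm$ digit pairs give distinct detunings. These form $p$ bands of $m$ consecutive tones, separated by gaps $g\delta$. Equation (S1) gives the detuning ranges in Table I, and the qubit span is $[(2p-1)d+m-1]\delta$.

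### I.B The Periodic Unit

Lattice sites correspond to pairs with $u\equiv v\pmod2$. The set $Q$ of sites with $0\le u<p$ and $0\le v<2m$ contains each digit pair exactly once.

Let $Q'$ be the translate of $Q$ by $(u,v)=(p,\pm m)$. Choose the sign for which $j=(u-v)/2$ changes by an odd number. This is possible because $(p-m)/2$ and $(p+m)/2$ have the odd sum $p$.

The unit $Q\cup Q'$ tiles the lattice under the translations $(2p,0)$ and $(0,2m)$, which are periods of Eq. (1). In every unit, each digit pair occurs at two sites. These have opposite parities of $u$ and opposite parities of $j$. The $2pm$ qubit frequencies in a unit are therefore distinct.

A surface-code pattern consists of the couplers that leave all even-$u$ sites in one fixed direction [16]. When $X$ and $Z$ checks use different gate orders, the two vertical patterns instead leave all even-$j$ sites. Assign each coupler to the unit containing its starting site. In either schedule, each pattern has one coupler per digit pair in each unit, so its tones are distinct by Section I.A.

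## II. Derivation of the Exact Gates

### II.A From a Response to a Pulse

Call $(A,B)$ *admissible of length $\rho$* if $|A|^2+|B|^2=1$ on $\mathbb R$ and $A-1$ and $B$ have kernels $\alpha,\beta\in L^2[0,\rho]$.

The $n$th Dyson term of $A$ or $B$ contains $\exp[2\pi ix(t_1-t_2+t_3-\cdots)]$ with $\rho\ge t_1\ge t_2\ge\cdots\ge0$. The alternating sum lies in $[0,\rho]$. Thus the response of any integrable pulse has spectrum in $[0,\rho]$. For $q\in L^2$, the $n$th kernel has norm at most $\|q\|_2\|q\|_1^{n-1}/(n-1)!$, so the response is admissible.

The converse is a continuous-time form of layer stripping [11,17,18]. We prove the version needed here, which allows $A$ to have zeros.

**Lemma 2.** *Every admissible pair is the response of a pulse $q\in L^2[0,\rho]$ with energy*

$$
E=\|\alpha\|_2^2+\|\beta\|_2^2=-\alpha(0^+). \tag{S2}
$$

*If $\beta$ is bounded, then $q$ is bounded.*

*Proof.* Put $E_0=\|\alpha\|_2^2+\|\beta\|_2^2$.

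*Step 1: construction of $q$.* For a trial pulse, define $\alpha_s\in L^2(0,\infty)$ and $\beta_s\in L^2(\mathbb R)$ by

$$
\alpha_s(t)=\alpha(t)+\int_0^s\bar q(y)\,\beta_y(t+y)\,dy,\qquad
\beta_s(t)=\beta(t)-\int_0^s q(y)\,\alpha_y(t-y)\,dy, \tag{S3}
$$

where $\alpha_y$ is zero at negative arguments. This linear evolution has a skew-adjoint generator of norm $|q(s)|$, so it preserves the squared norm $E_0$. Iterating Eq. (S3) shows that $\alpha_s$ is supported in $[0,\rho]$ and $\beta_s$ in $[0,\rho+s]$. The value $\beta_s(t)$ stops changing once $s>t$.

We choose $q$ so that $q(t)=\beta_s(t)$ for $t<s$. Suppose that this holds up to time $s$. On the next interval $J=[s,s+\ell]$, it is the fixed-point equation $q|_J=\beta_{s+\ell}|_J$. By Duhamel's formula, two trial pulses on $J$ give right-hand sides whose $L^2$ distance is at most

$$
\sqrt{E_0}\,\|q-\tilde q\|_1\le\sqrt{E_0\ell}\,\|q-\tilde q\|_2 .
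$$

The map is a contraction when $E_0\ell<1$. Finitely many steps define $q$ on $[0,\rho]$.

*Step 2: factorization.* Set

$$
A_s=1+\int_0^\infty\alpha_s(t)e^{2\pi ixt}dt,\qquad B_s=\int_s^\infty\beta_s(t)e^{2\pi ixt}dt .
$$

Equation (S3) and the fixed-point condition give

$$
\partial_sB_s=-q\,e^{2\pi ixs}A_s,\qquad \partial_sA_s=\bar q\,e^{-2\pi ixs}B_s .
$$

If $U_q(s)$ is the propagator of $q$, Eq. (2) shows that the row $(B_s,A_s)\,U_q(s)$ is constant and equal to $(B,A)$. Let $U$ and $W$ be the $SU(2)$ matrices with second rows $(B,A)$ and $(B_\rho,A_\rho)$. Then $U=WU_q(\rho)$.

*Step 3: the remainder $W$ is the identity.* The lower-left entry of $U_q(\rho)=W^\dagger U$ reads

$$
B_q=\bar A_\rho B-B_\rho\bar A .
$$

Neither $B_q$ nor $\bar A_\rho B$ has spectrum above $\rho$. Therefore

$$
\beta_\rho(t)+\int_0^\rho\bar\alpha(y)\,\beta_\rho(t+y)\,dy=0\qquad(t>\rho). \tag{S4}
$$

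Suppose that the support of $\beta_\rho$ ends at $t_0>\rho$. On a short interval $[t_0-\ell,t_0]$, Eq. (S4) gives $\|\beta_\rho\|_2\le\|\alpha\|_{L^1[0,\ell]}\|\beta_\rho\|_2$. For small $\ell$, this forces $\beta_\rho$ to vanish on that interval, a contradiction. Hence $B_\rho=0$.

It follows that $|A_\rho|^2=1$, so $\alpha_\rho(t)+\int\bar\alpha_\rho(y)\alpha_\rho(t+y)\,dy=0$ for $t>0$. The same argument gives $\alpha_\rho=0$. Thus $W=I$, and $q$ has the required response.

*Step 4: energy and amplitude.* We now have $\alpha_\rho=0$ and $\beta_\rho=q$, so norm conservation gives $E=E_0$. For $t>0$, the identity $|A|^2+|B|^2=1$ reads

$$
\alpha(t)=-\int\big[\bar\alpha(y)\alpha(t+y)+\bar\beta(y)\beta(t+y)\big]dy .
$$

Hence $|\alpha|\le E$ and $\alpha(0^+)=-E$. If $\beta$ is bounded, iterating Eq. (S3) in the supremum norm gives $\|q\|_\infty\le\max(E,\|\beta\|_\infty)\,e^{\|q\|_1}$. ∎

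### II.B Single-qubit Gates: Proof of Theorem 1

Let $e_1=(1,0)$, and set $\chi_k=e_1$ for $k\notin S$. Multiply each $\chi_k$ by a phase so that its first component is nonnegative. Then $\|\chi_k-e_1\|^2\le2$.

*Step 1: a uniform bound.* For large odd $M$, apply Lemma 1 to the nodes $|k|<M/2$. At $\gamma=0$, Parseval's identity gives $\sum_{n\ge1}\|c_n\|^2\le2N/M$. The minimizing polynomial $P_M$ therefore has $D\le2N$.

Define $\psi_M(x)=P_M(e^{2\pi ix/M})$. Applying the maximum principle to $P_M(z)$ and $z^{M-1}P_M(1/z)$ gives

$$
\|\psi_M(x)\|\le\max(1,e^{-2\pi\,\mathrm{Im}\,x}). \tag{S5}
$$

Conformal invariance of the Dirichlet integral gives

$$
\iint_{|\mathrm{Re}\,x|<M/2,\ \mathrm{Im}\,x>0}\|\psi_M'\|^2=\iint_{|z|<1}\|P_M'\|^2=\pi D\le2\pi N. \tag{S6}
$$

*Step 2: the limit.* By Montel's theorem, a subsequence converges locally uniformly to an entire function $\psi=(A,B)$. This limit satisfies Eq. (S5), has unit norm on $\mathbb R$, and equals $\chi_k$ up to a phase at every integer $k$. Fatou's lemma and Eq. (S6) give $\iint_{\mathrm{Im}\,x>0}|A'|^2\le2\pi N$.

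*Step 3: the kernel of $B$.* The second component of $\psi_M$ vanishes at the nodes outside $S$. It therefore equals $\sum_{k\in S}B_M(k)\,M^{-1}\sum_{n=0}^{M-1}e^{2\pi in(x-k)/M}$. These Riemann sums converge to

$$
B(x)=\sum_{k\in S}B(k)\int_0^1e^{2\pi i(x-k)t}dt .
$$

Thus $B$ has a bounded kernel on $[0,1]$, and $B=O(1/|x|)$ on $\mathbb R$.

*Step 4: the kernel of $A$.* Put $w=|A|^2=1-O(x^{-2})$. The entire function $A$ has finitely many real zeros, so $\ln w\in L^1\cap L^2$. Factor $A=c\,e^{2\pi i\tau x}\,\Pi\,O_w$.

The left side of Eq. (6) is finite, while $|A|^2\ge1/2$ outside a bounded interval. This forces $\tau=0$. Each term of the sum in Eq. (6) integrates to $2\pi$, and its integral over a fixed bounded interval tends to zero as $|\zeta_j|\to\infty$. Infinitely many zeros would therefore make the right side diverge.

Hence $\Pi$ is a finite product, which we normalize by $\Pi(\infty)=1$. Then

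$$
\bar cA-1=\Pi\,(O_w-1)+(\Pi-1)\in L^2(\mathbb R).
$$

By Eq. (S5) and the Paley–Wiener theorem, its kernel lies in $L^2[0,1]$.

The pair $\bar c\,\psi$ is thus admissible of length 1, and Lemma 2 realizes it with a bounded pulse. Its value at each integer $k$ is $\chi_k$ up to a phase, which proves the theorem. ∎

### II.C MP-CZ Gates: Proof of Theorem 2

Let $F(x)=\sum_{k\in S}\operatorname{sinc}^2(x-k)$. By Eq. (5), $0\le F\le1$. The function $1-F$ has spectrum in $[-1,1]$, vanishes on $S$, and equals $1-O(x^{-2})$ at infinity. Its outer factor $O_{1-F}$ therefore has spectrum in $[0,1]$. Define

$$
A(x)=O_{1-F}(x)^2+e^{2\pi ix}\sum_{k\in S}e^{-i\varphi_k}\operatorname{sinc}^2(x-k). \tag{S7}
$$

Then $A-1$ has a kernel in $L^2[0,2]$, and $A(k)=e^{-i\varphi_k}$ on $S$. The triangle inequality gives $1-2F\le|A|\le1$. Hence

$$
0\le1-|A|^2\le4F .
$$

The function $1-|A|^2$ is thus nonnegative and integrable, with spectrum in $[-2,2]$. It equals $|B|^2$ for some $B$ with kernel in $L^2[0,2]$, and $B(k)=0$ on $S$. Lemma 2 supplies the pulse. ∎

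## III. Error Below the Limiting Spacing

**Lemma 3.** *Let $|G|\le1$ on $\mathbb R$, with spectrum in an interval of length $1-2\sigma$, where $\sigma>0$. If $|G(0)|\ge1-\varepsilon$ and $|G(k)|\le\varepsilon$ for $0<|k|\le n$, then $\varepsilon\ge\Lambda(\sigma)$.*

*Proof.* Multiply $G$ by a linear phase to center its spectrum. The function $G(x)\operatorname{sinc}^2(\sigma x)$ is $O(x^{-2})$ and has spectrum in $[-1/2,1/2]$. Its kernel is continuous and so vanishes at every point of $\mathbb Z+1/2$. Poisson summation gives

$$
\sum_{k\in\mathbb Z}(-1)^kG(k)\operatorname{sinc}^2(\sigma k)=0 .
$$

Isolate the term $k=0$. Bound the terms with $0<|k|\le n$ using Eq. (5), and the others using $\operatorname{sinc}^2(\sigma k)\le(\pi\sigma k)^{-2}$. This yields

$$
1-\varepsilon\le\varepsilon\Big(\frac1\sigma-1\Big)+\frac{2}{\pi^2\sigma^2n},
$$

which rearranges to the claim. ∎

*Proof of Theorem 3.* For part (a), take $G=B$, whose spectrum lies in $[0,\rho]$. The error condition gives $|B(k)|\le\varepsilon$ for $0<|k|\le n$ and $|B(0)|\ge\sqrt{1-\varepsilon^2}\ge1-\varepsilon$. Apply Lemma 3 with $\sigma=(1-\rho)/2$.

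For part (b), define

$$
w(x)=\tfrac12\big[1-\mathrm{Re}\big(e^{-i\pi\rho x}A(x)\big)\big].
$$

This function takes values in $[0,1]$ and has spectrum in $[-\rho/2,\rho/2]$. Hence $w=|G|^2$, where $G$ has spectrum in $[0,\rho/2]$.

The squared operator-norm error at target $k$ is $2-2\,\mathrm{Re}\big(e^{i\varphi_k}A(k)\big)$. For the stated angles, it equals $4w(k)$ when $k\ne0$ and $4[1-w(0)]$ when $k=0$. Lemma 3 therefore applies with $\varepsilon/2$ in place of $\varepsilon$ and $\sigma=(2-\rho)/4$. ∎

## IV. Energy of the Multiplexed Pulses

### IV.A MP-CZ Pulses

The kernel of the second term in Eq. (S7) vanishes at $t=0$. The kernel of $O_{1-F}^2-1$ tends to $2\int\ln(1-F)\,dx$ there. Equation (S2) gives

$$
E=-2\int_{\mathbb R}\ln(1-F)\,dx,
$$

independently of the angles $\varphi_k$.

The maxima of $F$ over the intervals $[j,j+1]$ sum to $O(N)$, so $F$ exceeds $1/2$ on only $O(N)$ of them. Some integer outside $S$ lies within $N+1$ of any $x$. By Eq. (5),

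$$
1-F(x)\ge\frac{\sin^2\pi x}{\pi^2(N+1)^2}.
$$

Each such interval thus contributes $O(\log N)$. Elsewhere, $-\ln(1-F)\le2F$, and $\int F\,dx=N$. Hence $E=O(N\log N)$.

### IV.B Proof of Proposition 4

Write $\chi_k=(a_k,b_k)$, with its phase chosen so that $a_k>0$. By assumption, $|b_k|^2\le1/2$. For complex coefficients with $|y_k|^2\le1/2$, set

$$
B_y(x)=\sum_{k\in S}y_kL(x-k),\qquad L(x)=e^{i\pi\rho x}\operatorname{sinc}(x)\operatorname{sinc}(\nu x).
$$

Then $B_y(k)=y_k$. The Cauchy–Schwarz inequality and Eq. (5) give $\sum_k|L(x-k)|\le\nu^{-1/2}$, so $|B_y|^2\le s=1/(2\nu)<1$.

The kernel of $L$ is a trapezoid on $[0,\rho]$ with values in $[0,1]$, and its integer translates sum to 1. Parseval's identity therefore gives $\int|B_y|^2dx\le\sum_k|y_k|^2\le N/2$.

Let $A_y=O_{1-|B_y|^2}$, so that $(A_y,B_y)$ is admissible of length $\rho$. The function $\ln(1-|B_y|^2)$ and its derivative depend continuously on $y$ in $L^2$. Its Hilbert transform is then continuous in $y$ in the supremum norm, so each $A_y(k)$ is continuous and nonzero.

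The map $y_k\mapsto b_kA_y(k)/|A_y(k)|$ sends the closed polydisc $\{|y_k|^2\le1/2\}$ continuously into itself. By Brouwer's theorem, it has a fixed point. There $|B_y(k)|=|b_k|$, so $|A_y(k)|=a_k$ and $\psi(k)$ equals $\chi_k$ up to a phase.

Lemma 2 supplies a bounded pulse. Equation (S2) and the convexity of $-\ln(1-t)$ give

$$
E=-\int\ln\big(1-|B_y|^2\big)dx\ \le\ \frac{-\ln(1-s)}{s}\cdot\frac N2=N\nu\ln\frac{2\nu}{2\nu-1}.
$$

∎
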